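\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newtheorem{exa}[lemma]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\mb}{\mathbb}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\Def}{\mathbf{Def}}
\newcommand{\Art}{\mathfrak{Art}}
\newcommand{\Spec}{\operatorname{Spec}}
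\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pet}{\mathcal{P}^{\text{\'et}}}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}

\title[The range of the Ehresmann-Weil-Thurston principle]{The range of the Ehresmann-Weil-Thurston principle for Frobenius-Ehresmann structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deforming a smooth scheme with a Frobenius-Ehresmann structure is equivalent, as a problem about groupoids, to deforming its monodromy. No rigidity hypothesis is needed, the structure group is arbitrary, and the base may have mixed characteristic. At a finite level $N$ in characteristic $p$, the equivalence holds over Artinian rings whose maximal ideal is killed by the $N$-th Frobenius, and we show that no further ring can be added. At infinite level it holds over all Artinian rings; in characteristic $p$ it then identifies deformations of the structure with those of a representation of the stratified fundamental group. As an application, every Frobenius-projective structure of level $N$ on any smooth proper curve lifts, together with the curve, to Witt vectors of length $N$. Finally, over a non-archimedean field, we prove the principle on analytic neighborhoods for convergent structures. A projective surface constructed by means of small divisors shows that it fails without convergence.
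\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Review of the Ehresmann-Weil-Thurston principle}

Let a Lie group $G$ act on a manifold $P$. A $(G,P)$-structure on a compact manifold $X$, in the sense of C. Ehresmann (cf.~\cite{Ehr}), has a monodromy representation $\rho:\pi_1(X)\to G$. The Ehresmann-Weil-Thurston principle says that each representation close to $\rho$ comes from a nearby structure, which is unique up to isotopy (cf.~\cite{Gol}, \cite{BG}). One proof regards the structure as a section of a flat $P$-bundle transverse to the horizontal foliation, and observes that transversality survives small perturbations. This classical idea also underlies the positive results below.

\subsection{Previous work in positive and mixed characteristic}

Let $k$ be an algebraically closed field of characteristic $p>0$. Extending the Frobenius-projective structures of Y. Hoshi (cf.~\cite{Hos}, \cite{Wak3}), Y. Wakabayashi introduced in \cite{Wak1} the notion of an \emph{$F^N$-$(G,P)$-structure} for $N\in\mb Z_{>0}\sqcup\{\infty\}$. For finite $N$, this is an atlas of \'etale charts from $X$ to $P$ whose transition functions are $G$-valued functions on the Frobenius twist $X^{(N)}$. These functions define a $G$-bundle $\mcG$ on $X^{(N)}$, which we call the \emph{monodromy}. For affine $G$ it carries the same information as the monodromy crystal of \cite{Wak1} (cf. \S\,\ref{Scrys}).

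The strongest form of the principle known to us in this setting is \cite[Theorem 6.9.1]{Wak1}. It assumes that $p>2$, that $N$ is finite, and that $P$ is homogeneous under a connected smooth affine group $G$. The test rings are Artinian local $k$-algebras with divided powers on the maximal ideal. The conclusion is that the monodromy map between the two deformation functors is formally smooth and bijective on tangent spaces, and that it is an isomorphism if the target satisfies a rigidity condition.

The rigidity condition already fails on the product of an elliptic curve and $\mb P^1$ (cf. Example \ref{Enonrigid}). Divided powers force $z^p=0$ for each $z$ in the maximal ideal, however large $N$ is. Also, the theorem does not cover $N=\infty$, where the monodromy becomes a representation of the stratified fundamental group.

In mixed characteristic, the closest result is the canonical diagonal lifting of \cite{Wak2}, which builds on the work of S. Mochizuki (cf.~\cite{Mzk}). It lifts $F^N$-projective structures on \emph{ordinary}, in particular general, curves to dormant $\PGL_2$-opers in characteristic $p^N$.

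\subsection{The principle at arbitrary level}

In \S\,\ref{Sdef} we define $F^N$-$(G,P)$-structures over any scheme $S$ on which $p^N=0$. A closed immersion $S_0\subseteq S$ with ideal $I$ will be called an \emph{$N$-small thickening} if $p^N\mcO_S=0$ and
\begin{equation}\label{small}
p^i z^{p^{N-i}}=0\qquad (z\in I,\ 0\le i\le N).
\end{equation}
In characteristic $p$ this means that $z^{p^N}=0$ for all $z\in I$. We call a thickening \emph{$\infty$-small} if it is $N$-small for some $N$. This includes all nilpotent thickenings on which $p$ is nilpotent. We write $\Def$ for groupoids of deformations and $\mr{Def}$ for their sets of isomorphism classes.

\begin{intthm}[cf. Theorem \ref{Tmain}, Corollaries \ref{Ccrys} and \ref{Crep}]\label{TA}
Let $N\in\mb Z_{>0}\sqcup\{\infty\}$, let $S_0\subseteq S$ be an $N$-small thickening, and let $G$ be any $S$-group scheme acting on a smooth $S$-scheme $P$. Let $\mcS_0$ be an $F^N$-$(G,P)$-structure on a smooth $S_0$-scheme $X_0$, with monodromy $\mcG_0$. Then taking monodromy is an equivalence of groupoids
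\[
\mu:\Def_{(X_0,\mcS_0)}(S)\isom\Def_{\mcG_0}(S).
\]
In particular, the following assertions hold for a structure $\mcS$ on a smooth $k$-variety $X$.
\begin{itemize}
\item[(i)] The morphism of \cite[Theorem 6.9.1]{Wak1} is an isomorphism without the rigidity assumption.
\item[(ii)] Suppose that $N=\infty$ and that $G$ is smooth and affine over $k$. Let $\rho:\pi_1^{\mr{str}}(X)\to G$ be the monodromy representation. Then $\Def_{(X,\mcS)}(R)\simeq\Def_\rho(R)$ for every Artinian local $k$-algebra $R$ with residue field $k$.
\end{itemize}
\end{intthm}

For finite $N$, the functor $\mr{Def}_{\mcG}$ makes sense on all Artinian local $k$-algebras $R$, by deforming $\mcG$ over $X^{(N)}\times\Spec R$. One may therefore ask whether the two functors remain isomorphic, perhaps by some other map, beyond the range \eqref{small}. They do not. Write $\mfm_R^{[q]}$ for the ideal generated by the $q$-th powers of elements of $\mfm_R$.

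\begin{intthm}[cf. Theorem \ref{Tsharp}]\label{TB}
For every $p$ and every finite $N$, there is an $F^N$-$(\mb G_m^2\times\PGL_2,\ \mb G_m^2\times\mb P^1)$-structure $\mcS$ on a smooth projective threefold $X$ such that $\mr{Def}_{(X,\mcS)}$ and $\mr{Def}_{\mcG}$ have the respective hulls
\[
k[\![t_1,\dots,t_6]\!]/(t_1^{p^N})\qquad\text{and}\qquad k[\![t_1,\dots,t_6]\!].
\]
Whenever $\mfm_R^{[p^N]}\neq0$, these functors are non-isomorphic on every category of test rings containing the arrow $R\to R/\mfm_R^{[p^N]}$.
\end{intthm}

\subsection{Liftings to Witt vectors}

For a positive integer $l\le N$, let $\mfg_l$ be the adjoint bundle on $X^{(l)}$ of the monodromy truncated to level $l$. Put $W_\infty(k):=W(k)$; liftings to $W(k)$ are understood formally.

\begin{intthm}[cf. Theorem \ref{Tlift}]\label{TC}
Let $N\in\mb Z_{>0}\sqcup\{\infty\}$ and let $G$ and $P$ be smooth over $W_N(k)$. Let $\mcS$ be an $F^N$-$(G,P)$-structure on a smooth proper $k$-scheme $X$.
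\begin{itemize}
\item[(i)] If $H^2(X^{(l)},\mfg_l)=0$ for all $l$, then $(X,\mcS)$ lifts to $W_N(k)$. This applies to every structure on every smooth proper curve.
\item[(ii)] If $\mcS$ is strongly ordinary (cf. Definition \ref{Dord}), then it extends, uniquely up to unique isomorphism, to every deformation of $X$ over an Artinian local $W_N(k)$-algebra.
\end{itemize}
\end{intthm}

Assertion (ii) gives canonical liftings of the kind found in \cite{Wak2} for all models and in all dimensions. Assertion (i) shows that, for curves, ordinariness is unnecessary if the lifting of the curve may be chosen. For $N=\infty$, Theorems \ref{TA} and \ref{TC}, (ii), identify deformations of $X$ itself with those of $\mcG$, in analogy with Serre-Tate theory (cf.~\cite{Kat}).

\subsection{The principle on analytic neighborhoods}

The classical principle concerns actual neighborhoods. To formulate such a statement here, suppose that $k$ is complete for a nontrivial non-archimedean absolute value. We call an $F^\infty$-structure \emph{convergent} if the Taylor isomorphism of its monodromy converges on some neighborhood of the diagonal, however small. For example, the uniformizing structure of a Mumford curve is convergent.

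\begin{intthm}[cf. Theorems \ref{Tan} and \ref{Tdiv}]\label{TD}
Let $G$ be smooth and affine over $k$, and let $P$ be homogeneous.
\begin{itemize}
\item[(i)] Let $\mcS$ be a convergent structure on a smooth proper analytic space $X$. Over every analytic germ $(B,0)$, taking monodromy is an equivalence from the convergent deformations of $(X,\mcS)$ to those of its monodromy.
\item[(ii)] Let $p=3$. There are an $F^\infty$-$(\PGL_2^{\times2},\mb P^1\times\mb P^1)$-structure $\mcS$ on a smooth projective surface $X$ and an analytic deformation of its monodromy over a disc, such that the formal deformation of $(X,\mcS)$ given by Theorem \ref{TA} is not induced by an $F^\infty$-structure on a smooth proper family over any neighborhood of the origin.
\end{itemize}
\end{intthm}

The restriction to $p=3$ in (ii) comes from our use of an explicit curve of genus $2$. We do not treat other primes there.

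\subsection{Organization of the present paper}

Section \ref{Sdef} constructs the twists $X^{(N)}$ in mixed characteristic and defines the structures. Theorem \ref{TA} is proved in \S\,\ref{Smain}. In \S\,\ref{Slift} we deduce an obstruction theory and Theorem \ref{TC}. These are used in \S\,\ref{Ssharp} to prove Theorem \ref{TB}. The two parts of Theorem \ref{TD} occupy \S\,\ref{San} and \S\,\ref{Sdiv}.

\subsection{Notation and Conventions}

The prime $p$ may be $2$. When $N$ is finite, we put $q:=p^N$. Principal bundles are locally trivial in the \'etale topology. For a nonzero quotient $\Lambda$ of $W(k)$, we denote by $\Art_\Lambda$ the category of Artinian local $\Lambda$-algebras with residue field $k$. A groupoid is \emph{contractible} if it is nonempty and there is exactly one arrow from any object to any other.

We often use the \emph{topological invariance} of the \'etale site: base-change along a finite universal homeomorphism, for instance a closed immersion defined by a nil ideal, is an equivalence between the categories of \'etale schemes (cf.~\cite[Exp.\,VIII, Th\'eor\`eme 1.1]{SGA4}). We identify \'etale sheaves accordingly. Statement numbers in \cite{Wak1} refer to its arXiv version.

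\section{Frobenius-Ehresmann structures in mixed characteristic}\label{Sdef}

In this section, we extend the Frobenius twist to schemes over $\mb Z/p^N\mb Z$ and show that it does not depend on the choice of a lifting. Until infinite level is introduced, $N$ is finite and $S$ is a scheme with $p^N\mcO_S=0$.

\subsection{Frobenius twists}

For a smooth $S$-scheme $X$, let $\mcO_X^{(N)}\subseteq\mcO_X$ be the sheaf of $\mcO_S$-subalgebras generated by the sections
\begin{equation}\label{gen}
p^ig^{p^{N-i}}\qquad(g\in\mcO_X,\ 0\le i\le N).
\end{equation}
It is killed by $d:\mcO_X\to\Omega_{X/S}$. The definition is modeled on the description of $\mr{Ker}(d)$ over $W_N(k)$ by Witt vectors (cf.~\cite[III, 1.5]{IR}). Related estimates for lifted Frobenius morphisms appear in \cite[\S\,1]{Bert}.

Suppose that $S=\Spec R$ and that $X=\Spec A$ is \'etale over $R[x]=R[x_1,\dots,x_n]$. The inclusion $R[x^q]\subseteq R[x]$ defines a finite universal homeomorphism. Hence there is an \'etale $R[x^q]$-algebra $B$ with
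\[
A=B\otimes_{R[x^q]}R[x]=\bigoplus_{a\in[0,q)^n}Bx^a.
\]
Since relative Frobenius commutes with \'etale base-change, $B/pB$ is the $R$-subalgebra of $A/pA$ generated by the $q$-th powers. For $a\in\mb Z_{\ge0}^n$, put $v(a):=\min\{N,v_p(a_1),\dots,v_p(a_n)\}$.

\begin{lemma}\label{Llocal}
The $R$-subalgebra of $A$ generated by the elements \eqref{gen} is
\[
C:=\bigoplus_{a\in[0,q)^n}p^{N-v(a)}Bx^a.
\]
If $R$ is flat over $\mb Z/p^N\mb Z$, then $C=\mr{Ker}(d)$.
\end{lemma}

\begin{proof}
The number $v(a)$ depends only on $a$ modulo $q$, and $v(a+b)\ge\min\{v(a),v(b)\}$. So $C$ is a ring. Let $C'$ be the subalgebra in the statement.

Write $g=\sum b_ax^a$, regard the $b_a$ as indeterminates over $\mb Z$, and expand $p^ig^{p^{N-i}}=\sum h_cx^c$. The partial derivatives in $x$ are divisible by $p^N$, so $h_c$ is divisible by $p^{N-v(c)}$. Thus $C'\subseteq C$.

Each $p^{N-v(a)}x^a$ has the form \eqref{gen}. Let $J\subseteq C'$ be the ideal generated by $p$ and by these elements for $0\ne a\in[0,q)^n$. Then $J\subseteq pA$, so $J^N=0$. Also $C\cap pA\subseteq JC$. Both $C$ and $C'$ have image $B/pB$ in $A/pA$. It follows that $C=C'+JC$, and hence $C=C'$.

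Finally, $x_j\partial/\partial x_j$ acts on $Bx^a$ as multiplication by $a_j$. If $\sum b_ax^a$ is killed by $d$, then $p^{v(a)}b_a=0$ for all $a$. Under the flatness assumption this gives $b_a\in p^{N-v(a)}B$.
\end{proof}

The formula for $C$ commutes with \'etale localization on $B$. Therefore $X^{(N)}:=(|X|,\mcO_X^{(N)})$ is an $S$-scheme, functorial in $X$, and the natural morphism $F:X\to X^{(N)}$ is a finite universal homeomorphism. If $U\to X$ is \'etale, then $U^{(N)}\to X^{(N)}$ is the corresponding \'etale morphism. In characteristic $p$ we have $C=B$, so $F$ is the usual $N$-th relative Frobenius morphism.

\subsection{Small thickenings}

The next lemma explains condition \eqref{small}. Its role is similar to that of the rigidity lemma in Drinfeld's proof of the Serre-Tate theorem (cf.~\cite[\S\,1]{Kat}).

\begin{lemma}\label{Lsmall}
Let $S_0\subseteq S$ be a closed immersion with ideal $I$. It is $N$-small if and only if, for every morphism $f$ of smooth $S$-schemes, $f^{(N)}$ depends only on $f$ modulo $I$.
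\end{lemma}

\begin{proof}
Let $z$ be an element of a ring satisfying the equations \eqref{small}. For $1\le j\le p^{N-i}$, the integer $p^i\binom{p^{N-i}}{j}$ is divisible by $p^{N-v_p(j)}$, so it kills $z^j$. Hence
\[
p^i(g+z)^{p^{N-i}}=p^ig^{p^{N-i}}
\]
for every $g$. In particular, such elements $z$ form an ideal. If $S_0\subseteq S$ is $N$-small, the displayed identity therefore holds for all $z\in I\mcO_X$, and this proves the ``only if'' part. For the converse, compare the identity of the affine line with $x\mapsto x+z$, and look at the constant term of $p^i(x+z)^{p^{N-i}}$.
\end{proof}

Let $S_0\subseteq S$ be $N$-small and let $X_0$ be smooth over $S_0$. By using \'etale coordinates and topological invariance, one sees that smooth liftings of $X_0$ exist locally and are locally isomorphic. By Lemma \ref{Lsmall}, their twists glue to an $S$-scheme
\[
X^{(N)}_{0,S},
\]
which contains $X_0^{(N)}$ as a closed subscheme with the same underlying space. Every smooth lifting $X$ of $X_0$ has a canonical identification $X^{(N)}=X^{(N)}_{0,S}$, and isomorphisms of liftings respect it. If $X_0$ is a $k$-scheme and $S=\Spec R$ with $R\in\Art_k$ and $\mfm_R^{[q]}=0$, then $X^{(N)}_{0,S}=X_0^{(N)}\times\Spec R$.

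An $N$-small thickening is $(N+1)$-small. If $p^c\mcO_S=0$ and $I^{p^d}=0$, then $S_0\subseteq S$ is $(c+d)$-small.

\subsection{$F^N$-$(G,P)$-structures}

Let $G$ be an $S$-group scheme acting on a smooth $S$-scheme $P$. For a smooth $S$-scheme $X$, define \'etale sheaves on $X$ by
\[
G_X^{(N)}(U):=\mr{Hom}_S(U^{(N)},G),\qquad \Pet_X(U):=\{\text{\'etale $S$-morphisms }U\to P\}.
\]
Since $dF=0$, a morphism $\phi:U\to P$ is \'etale exactly when $(F,\phi):U\to U^{(N)}\times_SP$ induces an isomorphism on differentials relative to $U^{(N)}$. This condition is preserved by automorphisms of $U^{(N)}\times_SP$ over $U^{(N)}$. Hence $G_X^{(N)}$ acts on $\Pet_X$.

\begin{defi}\label{Dstr}
An {\bf $F^N$-$(G,P)$-structure} on $X/S$ is a pair $\mcS=(\mcG,\delta)$, where $\mcG$ is a left $G_X^{(N)}$-torsor and $\delta:\mcG\to\Pet_X$ is an equivariant map. We regard $\mcG$ as a $G$-bundle on $X^{(N)}$ and call it the {\bf monodromy} of $\mcS$.
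\end{defi}

Base-change in $S$ is defined by extending the sheaf of structure groups. So is truncation to a lower level, using $\mcO_X^{(N+1)}\subseteq\mcO_X^{(N)}$. If $p$ is nilpotent on $S$, an {\bf $F^\infty$-$(G,P)$-structure} is a collection of $F^M$-structures $\mcS_M$ for all large $M$, with isomorphisms between $\mcS_M$ and the truncation of $\mcS_{M+1}$. Its monodromy is the resulting compatible system $(\mcG_M)_M$. In characteristic $p$ this is an $F$-divided $G$-bundle.

\begin{rema}\label{Rcomp}
(i) In \cite[Definition 2.2.2]{Wak1} a structure is a subsheaf of $\Pet_X$, that is, $\delta$ is injective. The two definitions agree whenever $G_X^{(N)}$ acts freely on $\Pet_X$. In odd characteristic this is so for products of the models $(\mb G_m,\mb G_m)$ and $(\PGL_{n+1},\mb P^n)$, because the monomials of degree $\le2$ in \'etale coordinates are linearly independent over $\mcO_X^{(N)}$.

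(ii) Suppose that $S$ is a $k$-scheme and $P=G/H$, with $G$ and $H$ smooth and affine. An equivariant map from $\mcG$ to the sheaf of all morphisms to $P$ is an $H$-reduction of $F^*\mcG$. In the trivialization given by $\sigma\in\mcG$, its Kodaira-Spencer map for the canonical connection is, up to sign, the differential of $\delta(\sigma)$. By Cartier descent (cf.~\cite[Proposition 7.7.3]{Wak1}), our structures are thus exactly the dormant indigenous $(G,H)$-bundles of level $N$, whether or not the action is free. These are the objects that are deformed in the proof of \cite[Theorem 6.9.1]{Wak1}, and we read that theorem in this sense.

(iii) If $S$ is flat over $\mb Z/p^N\mb Z$ and $G$ is smooth, Lemma \ref{Llocal} identifies $G_X^{(N)}$ with the automorphism sheaf of the trivial flat $G$-bundle. A structure is then a locally trivial flat $G$-bundle with a transverse section of the associated $P$-bundle. For $(\PGL_2,\mb P^1)$ these are the dormant opers in characteristic $p^N$ considered in \cite{Wak2}.
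\end{rema}

\begin{exa}[Ruled varieties]\label{Eruled}
Let $(\mcG',\delta')$ be an $F^N$-$(G',P')$-structure on $Y/S$ and let $\mc Q$ be a $\PGL_2$-bundle on $Y^{(N)}$. Let $\pi:X\to Y$ be the $\mb P^1$-bundle associated with $F^*\mc Q$. A pair of sections of $\mcG'$ and $\mc Q$ over $U$ gives an \'etale morphism $X|_U\cong U\times\mb P^1\to P'\times\mb P^1$. These charts define an $F^N$-$(G'\times\PGL_2,P'\times\mb P^1)$-structure on $X$, with monodromy $\pi^{(N)*}(\mcG'\times\mc Q)$. The same construction works for $N=\infty$.
\end{exa}

\section{The Ehresmann-Weil-Thurston principle}\label{Smain}

This section proves Theorem \ref{TA}. Rather than comparing tangent and obstruction spaces, we reconstruct the deformed scheme from the deformed monodromy.

\subsection{The equivalence of groupoids}

Let $S_0\subseteq S$ be $N$-small, and let $\mcS_0=(\mcG_0,\delta_0)$ be an $F^N$-$(G,P)$-structure on $X_0/S_0$. An object of $\Def_{(X_0,\mcS_0)}(S)$ is a smooth $S$-scheme with a structure, together with an isomorphism between its base-change to $S_0$ and $(X_0,\mcS_0)$. An object of $\Def_{\mcG_0}(S)$ is a $G$-bundle on $X^{(N)}_{0,S}$, together with an isomorphism between its restriction to $X_0^{(N)}$ and $\mcG_0$. For $N=\infty$ we take compatible systems of such objects. The identification $X^{(N)}=X^{(N)}_{0,S}$ defines a functor
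\[
\mu:\Def_{(X_0,\mcS_0)}(S)\to\Def_{\mcG_0}(S),\qquad(X,\mcG,\delta)\mapsto\mcG,
\]
which commutes with truncation and with morphisms of $N$-small thickenings.

\begin{thm}\label{Tmain}
For every $N\in\mb Z_{>0}\sqcup\{\infty\}$, the functor $\mu$ is an equivalence.
\end{thm}

\begin{proof}
For $N=\infty$, both groupoids are the $2$-limits of those at finite levels. So we may assume that $N$ is finite.

Fix $\mcG\in\Def_{\mcG_0}(S)$. For an \'etale $X_0$-scheme $U_0$, let $\mc F(U_0)$ be the groupoid of pairs $(U,\delta)$, where $U$ is a smooth lifting of $U_0$ and $\delta:\mcG|_{U}\to\Pet_U$ is an equivariant map lifting $\delta_0$. Arrows are isomorphisms of liftings that respect $\delta$. Then $\mc F(X_0)$ is the fiber of $\mu$ over $\mcG$, and we have to show that it is contractible.

First suppose that $\mcG$ has a section $\sigma$ over $U_0$. Let $\phi_0:U_0\to P\times_SS_0$ be the chart attached by $\delta_0$ to the reduction of $\sigma$. Giving $\delta$ amounts to giving the \'etale morphism $\phi=\delta(\sigma):U\to P$, which must lift $\phi_0$. By Lemma \ref{Lsmall}, an isomorphism of liftings $f:U'\to U$ commutes with the morphisms to $U^{(N)}_{0,S}$. Thus
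\[
(g\cdot\phi)\circ f=g\cdot(\phi\circ f)
\]
for each local section $g$ of the common sheaf of groups $G_U^{(N)}=G_{U'}^{(N)}$. It follows that $f$ is an arrow $(U',\delta')\to(U,\delta)$ if and only if $\phi\circ f=\delta'(\sigma)$. Hence $\mc F(U_0)$ is the groupoid of \'etale $P$-schemes lifting the \'etale $(P\times_SS_0)$-scheme $U_0$. It is contractible by topological invariance.

In general, choose an \'etale covering $U_0\to X_0$ that trivializes $\mcG$, and an object of $\mc F(U_0)$. The previous paragraph applies also to the double and triple fiber products of $U_0$ over $X_0$. So the object has a unique descent datum. The quotient is a smooth algebraic space $X$ over $S$ lifting $X_0$. It is a scheme, because an algebraic space whose reduction is a scheme is a scheme (cf.~\cite[Corollary 8.2]{Ryd}). The map $\delta$ descends as well, so $\mc F(X_0)$ is nonempty. Between two objects of $\mc F(X_0)$, the unique local arrows glue to a unique global one.
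\end{proof}

\subsection{Monodromy crystals}\label{Scrys}

\begin{cor}\label{Ccrys}
The morphism $\mu_N^{\heartsuit\Rightarrow\diamondsuit}$ of \cite[Theorem 6.9.1]{Wak1}, which sends a deformation of a structure on $X/k$ to its dormant monodromy $(N-1)$-crystal, is always an isomorphism.
\end{cor}

\begin{proof}
Let $R\in\Art_k$ carry divided powers on $\mfm_R$. Then $z^p=p!\,\gamma_p(z)=0$ for $z\in\mfm_R$, so Theorem \ref{Tmain} applies to $R$. It remains to identify the two targets.

Let $U\subseteq T$ be an object of the crystalline site of $X/R$ of level $N-1$. If $z$ belongs to the ideal of $U$, then $z^{p^{N-1}}$ belongs to a PD ideal, and so $z^q=0$. Hence the $N$-th absolute Frobenius of $T$ factors through $U$. Together with $T\to\Spec R$, this gives a morphism $\Phi_T:T\to X^{(N)}\times\Spec R$, functorial in $T$. Each $G$-bundle $\mcG_R$ on $X^{(N)}\times\Spec R$ therefore defines a crystal $\Phi^*\mcG_R$.

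If $T=X_R$ is a deformation of $X$, then $\Phi_T$ is its relative Frobenius. So the value of $\Phi^*\mcG_R$ on $X_R$ is $F^*\mcG_R$ with its canonical stratification. Recall that crystals are equivalent to quasi-nilpotent PD-stratified bundles on any given $X_R$, and that Frobenius pull-back is an equivalence onto the dormant ones (cf.~\cite[Propositions 7.6.2 and 7.7.3]{Wak1}). Taking the trivial deformation, we see that $\Phi^*$ is an equivalence onto the dormant crystals. Taking an arbitrary deformation, we see that the monodromy crystal of $(X_R,\mcG_R,\delta_R)$ is $\Phi^*\mcG_R$. Thus the morphism in question is induced by the equivalence $\Phi^*\circ\mu$.
\end{proof}

\begin{exa}[Failure of rigidity]\label{Enonrigid}
Rigidity in \cite{Wak1} means that, for each small extension, the tangent space acts freely on the fibers of the deformation functor. Let $p>2$, and apply Example \ref{Eruled} with trivial $\mc Q$ to an elliptic curve $E$ with a structure (cf. Example \ref{Eell}). Let $R=k[s,t]/(s^2,t^2)$, which has divided powers because $\mfm_R^3=0$. Choose a cocycle $\eta$ representing a nonzero class in $H^1(E^{(N)},\mcO)$, and $a,b\in\mathfrak{sl}_2$ with $[b,a]\ne0$. Conjugation by $1+tb$ transforms the cocycle $1+s\eta a$ into $1+s\eta a+st\eta[b,a]$. So, for the extension $R\to R/(st)$, the nonzero tangent vector $\eta\otimes[b,a]$ has a fixed point in $\mr{Def}_\mcG(R)$.
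\end{exa}

\subsection{Monodromy representations}

Let $X$ be a smooth $k$-variety with a point $x\in X(k)$. Let $\Pi=\pi_1^{\mr{str}}(X,x)$ be the Tannaka group of the category of $F$-divided vector bundles on $X$ (cf.~\cite{Gie}, \cite{dS}). For a smooth affine $k$-group $G$, an $F$-divided $G$-bundle is the same as an exact tensor functor from $\mr{Rep}(G)$ to this category. Its fiber at $x$ is a trivial torsor. So the groupoid of $F$-divided $G$-bundles is equivalent to $[\mr{Hom}(\Pi,G)/G(k)]$.

In particular, an $F^\infty$-$(G,P)$-structure $\mcS$ and a trivialization of the fiber at $x$ give a homomorphism $\rho:\Pi\to G$. For $R\in\Art_k$, let $\Def_\rho(R)$ be the groupoid of homomorphisms $\Pi_R\to G_R$ lifting $\rho$, with arrows given by conjugation under $\mr{Ker}(G(R)\to G(k))$.

\begin{cor}\label{Crep}
There is an equivalence $\Def_{(X,\mcS)}(R)\simeq\Def_\rho(R)$, functorial in $R\in\Art_k$.
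\end{cor}

\begin{proof}
We have $\mfm_R^{[p^M]}=0$ for large $M$. By Theorem \ref{Tmain}, the left side is the groupoid of deformations of $\mcG$ as a compatible system of $G$-bundles on the schemes $X^{(M)}\times\Spec R$. Such a system is an $F$-divided bundle on $X$ under the Weil restriction $G'=\mr{Res}_{R/k}(G_R)$, which is smooth and affine. Now $\mr{Hom}(\Pi,G')=\mr{Hom}_R(\Pi_R,G_R)$ and $G'(k)=G(R)$. Taking the fiber over $\rho$ gives the assertion.
\end{proof}

\section{Deformation theory and liftings to Witt vectors}\label{Slift}

A small extension of Artinian rings is $N$-small even when the maximal ideals are not. Theorem \ref{Tmain} therefore gives an obstruction theory over all Artinian rings, which we now describe. Let $N\in\mb Z_{>0}\sqcup\{\infty\}$, let $\Lambda$ be a nonzero quotient of $W_N(k)$, and let $G$ and $P$ be smooth over $\Lambda$. Fix an $F^N$-$(G,P)$-structure $\mcS$ on a smooth proper $k$-scheme $X$.

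\subsection{Liftings along a small extension}

Put $H^i_l:=H^i(X^{(l)},\mfg_l)$ for positive integers $l\le N$. If $N=\infty$, put $H^i_\infty:=\varprojlim_lH^i_l$. The infinitesimal action of $G$ on $P$, read in the charts, defines $k$-linear maps of sheaves $\varphi_l:\mfg_l\to\mcT_X$. They induce maps
\[
\varphi^i_l:H^i_l\to H^i(X,\mcT_X),
\]
also for $l=\infty$.

We say that a groupoid of liftings is \emph{governed by} $H^\bullet$ if there is a class in $H^2$ whose vanishing is equivalent to its being nonempty, and if in that case its isomorphism classes form an $H^1$-torsor and each automorphism group is $H^0$.

\begin{prop}\label{Pobs}
Let $R\to R_0$ be a surjection in $\Art_\Lambda$ with kernel $\epsilon R\cong k$. Let $e$ be the largest integer with $\epsilon\in p^eR$, and put $l:=N-e$. For each $(X_{R_0},\mcS_{R_0})\in\Def_{(X,\mcS)}(R_0)$, the groupoid of its liftings to $R$ is governed by $H_l^\bullet$. The forgetful functor to the liftings of $X_{R_0}$ is compatible, up to sign, with the maps $\varphi_l^i$.
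\end{prop}

\begin{proof}
First let $N$ be finite, so that $l\ge1$. As $\epsilon^2=0$, the thickening is $N$-small. By Theorem \ref{Tmain}, we have to lift the monodromy along a closed immersion whose ideal is locally $C\cap\epsilon A$, in the notation of Lemma \ref{Llocal}. The intersection $p^jR\cap\epsilon R$ equals $\epsilon R$ for $j\le e$ and vanishes otherwise. Since $B$ is flat over $R$, we get
\[
C\cap\epsilon A=\bigoplus_{a\in[0,q)^n,\ v(a)\ge l}\epsilon Bx^a .
\]
So the ideal is $\epsilon\mcO_X^{(l)}\subseteq\epsilon\mcO_X$, and its square is zero. Because $G$ is smooth, the local liftings of the monodromy form a gerbe banded by $\mfg_l$. This proves the first assertion.

Consider a local automorphism of a lifting that sends a section $\sigma$ of the monodromy to $(1+\epsilon\xi)\sigma$. Its underlying automorphism $f$ of the scheme satisfies $((1+\epsilon\xi)\cdot\delta(\sigma))\circ f=\delta(\sigma)$. Hence $f$ is given by the vector field $-\epsilon\varphi_l(\xi)$. The forgetful morphism of gerbes thus induces $-\varphi_l$ on bands, which proves the second assertion.

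For $N=\infty$, the groupoid of liftings is the $2$-limit of the groupoids $\mc C_M$ of liftings at level $M$. Their obstruction classes define an element of $H^2_\infty$. Suppose that it vanishes. The sets $\pi_0(\mc C_M)$ are then nonempty finite-dimensional affine spaces with affine transition maps. They satisfy the Mittag-Leffler condition, so their limit is nonempty and is an $H^1_\infty$-torsor. The map $\pi_0(\varprojlim\mc C_M)\to\varprojlim\pi_0(\mc C_M)$ is surjective, and its fibers are given by $\varprojlim^1H^0_{M-e}$, which vanishes by finite-dimensionality. The statements on automorphisms and compatibility follow by passing to the limit.
\end{proof}

\subsection{Ordinariness and canonical liftings}

The following condition is a variant of \cite[Definition 6.7.1]{Wak1}, with a requirement on $H^0$ added to control automorphisms.

\begin{defi}\label{Dord}
We call $\mcS$ {\bf strongly ordinary} if $\varphi_l^0$ and $\varphi_l^1$ are bijective and $\varphi^2_l$ is injective. For finite $N$ we require this for $l=1,\dots,N$. For $N=\infty$ we require it only for $l=\infty$.
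\end{defi}

\begin{thm}\label{Tlift}
\begin{itemize}
\item[(i)] If all $H^2_l$ vanish, then $\mr{Def}_{(X,\mcS)}$ is formally smooth on $\Art_\Lambda$. In particular, $(X,\mcS)$ lifts to $\Lambda$.
\item[(ii)] If $\mcS$ is strongly ordinary, then $\Def_{(X,\mcS)}(R)\to\Def_X(R)$ is an equivalence for every $R\in\Art_\Lambda$.
\end{itemize}
\end{thm}

\begin{proof}
Every surjection in $\Art_\Lambda$ is a composite of extensions as in Proposition \ref{Pobs}. This gives (i). In the situation of (ii), that proposition shows that the forgetful functor is an equivalence between the groupoids of liftings along each such extension. Now use induction on the length of $R$.
\end{proof}

\begin{exa}[cf.~{\cite[\S\,4.8]{Wak1}}]\label{Eell}
Let $N$ be finite and let $E$ be an ordinary elliptic curve. The kernels of the pull-back maps from $\mr{Pic}(E^{(N)})$ to $\mr{Pic}(E)$ and to $\mr{Pic}(E^{(1)})$ have orders $p^N$ and $p^{N-1}$. Choose $\mc M$ in the first kernel but not in the second, and a trivialization $\tau$ of $F^*\mc M$. For a local generator $\sigma$ of $\mc M$, put $\delta(\sigma):=F^*\sigma/\tau$. The forms $d\log\delta(\sigma)$ glue to a global $1$-form. It is nonzero, since $\tau$ does not descend to $E^{(1)}$, and so it vanishes nowhere. Hence $\delta$ defines an $F^N$-$(\mb G_m,\mb G_m)$-structure on $E$.

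For the product structure on $Y=E\times E$, the map $\varphi_l$ is the inclusion $\mcO_{Y^{(l)}}^{\oplus2}\to\mcO_Y^{\oplus2}\cong\mcT_Y$. It is bijective on all cohomology groups, so this structure is strongly ordinary.
\end{exa}

\section{Sharpness at finite level}\label{Ssharp}

In this section we prove Theorem \ref{TB}. The equation $t_1^q=0$ will arise as the Frobenius pull-back of the locus along which a line bundle deforms. Throughout, $N$ is finite and all functors are defined on $\Art_k$. A \emph{hull} is a formally smooth morphism from a pro-representable functor that is bijective on $k[\epsilon]/(\epsilon^2)$.

\subsection{A ruled threefold over an Abelian surface}

Let $\mcS_Y$ be the structure on $Y=E\times E$ from Example \ref{Eell}. Let $L'=L_1\boxtimes L_2$, where $\deg L_1=1$ and $L_2$ is nontrivial of degree $0$. Let $L$ be the line bundle on $Y^{(N)}$ obtained from $L'$ by base-change along the $N$-th Frobenius of $k$. By the K\"unneth formula,
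\begin{equation}\label{acyclic}
H^i(Y^{(N)},L^{\pm1})=0\qquad\text{for all }i.
\end{equation}
Apply Example \ref{Eruled} to the $\PGL_2$-bundle of $\mcO\oplus L$. We obtain a smooth projective threefold $\pi:X\to Y$ with a structure $\mcS$. Let $\mcG$ be its monodromy, and let $\Def_\mcG(R)$ denote the deformations of $\mcG$ over $X^{(N)}\times\Spec R$.

Deformations of $Y$ together with its origin are Abelian schemes. They have no nontrivial automorphisms and are pro-represented by a power series ring $T$ in four variables (cf.~\cite[Theorem 2.2.1]{Oor}). Let $Z\to\mr{Spf}\,T$ be the completion at $[L']$ of the relative Picard functor of the universal deformation.

\begin{lemma}\label{LNL}
There are coordinates $T=k[\![t_1,\dots,t_4]\!]$ such that $Z\cong\mr{Spf}\,T[\![t_5,t_6]\!]/(t_1)$ over $\mr{Spf}\,T$.
\end{lemma}

\begin{proof}
The class $c_1(L')\in H^1(Y,\Omega_Y)$ is the pull-back of a nonzero class on the first factor. Hence cup product with it is a surjection $c:H^1(Y,\mcT_Y)\to H^2(Y,\mcO_Y)\cong k$. Changing a lifting of $Y$ along a small extension by $v$ changes the obstruction to lifting the line bundle by $c(v)$. So $Z$ is formally smooth over $k$, and its tangent space is an extension of $\mr{Ker}(c)$ by $H^1(Y,\mcO_Y)$.

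Choose a formally smooth closed formal subscheme $Z_0\subseteq Z$ whose tangent space maps bijectively to $\mr{Ker}(c)$. It is isomorphic to its image in $\mr{Spf}\,T$, which we may take to be $\{t_1=0\}$. Let $\widehat{\mr{Pic}}$ be the formal group of the dual of the universal Abelian scheme. It is formally smooth of relative dimension $2$ over $T$. Tensor product defines a $T$-morphism $\widehat{\mr{Pic}}\times_TZ_0\to Z$. Both sides are formally smooth over $k$, and the morphism is bijective on tangent spaces. Hence it is an isomorphism.
\end{proof}

\subsection{Computation of the two hulls}

\begin{thm}\label{Tsharp}
The functor $\mr{Def}_\mcG$ is pro-represented by $k[\![t_1,\dots,t_6]\!]$, and $\mr{Def}_{(X,\mcS)}$ has the hull $k[\![t_1,\dots,t_6]\!]/(t_1^q)$. If $\mfm_R^{[q]}\ne0$, then reduction modulo $\mfm_R^{[q]}$ is surjective for the former functor and is not surjective for the latter.
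\end{thm}

\begin{proof}
Let $\mathbf D(R)$ be the groupoid of triples $(Y_R,\mcS_{Y,R},L_R)$, where $(Y_R,\mcS_{Y,R})$ deforms $(Y,\mcS_Y)$ and $L_R$ deforms $L$ over $Y_R^{(N)}$. Example \ref{Eruled} gives a functor
\begin{equation}\label{DtoDef}
\mathbf D(R)\to\Def_{(X,\mcS)}(R).
\end{equation}
Consider liftings along a small extension. By Theorem \ref{Tmain}, lifting a triple amounts to lifting a $\mb G_m^3$-bundle on the twist of $Y$, namely the monodromy together with the line bundle. Lifting its image under \eqref{DtoDef} amounts to lifting the induced $(\mb G_m^2\times\PGL_2)$-bundle on the twist of $X$. The maps between the governing groups are the natural ones
\[
H^i(Y^{(N)},\mcO^{\oplus3})\to H^i\bigl(X^{(N)},\pi^{(N)*}(\mcO^{\oplus3}\oplus L\oplus L^{-1})\bigr).
\]
They are bijective by \eqref{acyclic}. By induction on the length of $R$, the functor \eqref{DtoDef} is an equivalence.

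The same cohomological comparison identifies $\Def_\mcG(R)$ with the deformations of a $\mb G_m^3$-bundle over $Y^{(N)}\times\Spec R$. As the Picard scheme of $Y^{(N)}$ is smooth of dimension $2$, this proves the assertion on $\mr{Def}_\mcG$.

By Theorem \ref{Tlift}, (ii), we may omit $\mcS_{Y,R}$ from the triples. Let $D'(R)$ be the set of isomorphism classes of pairs $(Y_R,L_R)$ equipped with a lifting of the origin of $Y$. Forgetting this lifting gives a morphism $D'\to\mr{Def}_{(X,\mcS)}$, which is formally smooth because sections of smooth schemes lift. It is bijective on $k[\epsilon]/(\epsilon^2)$: over that ring, infinitesimal translations permute the liftings of the origin transitively, and they act trivially on the twist by Lemma \ref{Lsmall}.

If $Y_R$ has coordinates $(r_1,\dots,r_4)$, then $Y_R^{(N)}$ has coordinates $(r_1^q,\dots,r_4^q)$ in the deformation space of $Y^{(N)}$ obtained from $T$ by Frobenius base-change on $k$. By Lemma \ref{LNL}, the functor $D'$ is therefore pro-represented by $T[\![t_5,t_6]\!]/(t_1^q)$. This is the asserted hull.

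Finally, suppose that $\mfm_R^{[q]}\ne0$. By Nakayama's lemma there is $r\in\mfm_R$ with $r^q\notin\mfm_R^{[q^2]}$. Consider the point $(r,0,\dots,0)$ of $D'(R/\mfm_R^{[q]})$. If its image in $\mr{Def}_{(X,\mcS)}$ lifted to $R$, then the point itself would lift, by formal smoothness of the hull. We would obtain $r'\equiv r\pmod{\mfm_R^{[q]}}$ with $r'^q=0$. But then $r^q=(r-r')^q\in\mfm_R^{[q^2]}$, a contradiction.
\end{proof}

\section{The analytic principle for convergent structures}\label{San}

From now on, $k$ is complete for a nontrivial non-archimedean absolute value, $G$ is smooth and affine over $k$, and $P$ is homogeneous. We work with good analytic spaces in the sense of \cite{Berk}; in particular, smooth morphisms have no boundary. Frobenius twists and Definition \ref{Dstr} carry over to smooth analytic families. We use GAGA to pass between algebraic and analytic objects on projective families.

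\subsection{Convergent structures}

Let $\mcX\to B$ be smooth and separated. For a $G$-bundle $\mcE$ on $\mcX$, let $\mcE(P)$ be the associated $P$-bundle. It is a smooth analytic space over $\mcX$, as one sees by embedding $P$ equivariantly in the projective space of a representation.

\begin{defi}
A {\bf convergent local system} on $\mcX/B$ is a $G$-bundle $\mcE$ with a germ, along the diagonal of $\mcX\times_B\mcX$, of an isomorphism $\varepsilon_{x,y}:\mcE_y\isom\mcE_x$ such that $\varepsilon_{x,y}\varepsilon_{y,z}=\varepsilon_{x,z}$ near the triple diagonal. A {\bf convergent $(G,P)$-structure} is a convergent local system with a section $s$ of $\mcE(P)$ such that the germ
\[
\Delta_s:\mcX\times_B\mcX\to\mcE(P),\qquad(x,y)\mapsto\varepsilon_{x,y}(s(y))
\]
is \'etale along the diagonal.
\end{defi}

The spaces $\mcX\times_{\mcX^{(M)}}\mcX$ are cofinal among the infinitesimal neighborhoods of the diagonal. By descent along Frobenius, an $F^\infty$-structure is the same as data $(\mcE,\varepsilon,s)$ in which $\varepsilon$ is given only on the formal neighborhood. Thus a convergent structure is an $F^\infty$-structure whose Taylor isomorphism $\varepsilon$ converges.

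An \'etale morphism that induces an isomorphism of completed residue fields at a point is a local isomorphism there (cf.~\cite[Theorem 3.4.1]{Berk}). This gives the following substitute for topological invariance.
\begin{itemize}
\item[$(*)$] If $T'\to T$ is \'etale and $T_0\subseteq T$ is Zariski closed, then every section over $T_0$ extends near each point of $T_0$, and the germ of the extension is unique.
\end{itemize}
By lifting \'etale coordinates, we deduce that sections of smooth morphisms extend locally. We deduce also that two smooth $B$-spaces with the same fiber over a point $0\in B(k)$ are locally isomorphic along that fiber.

Let $X$ be smooth and proper over $k$. A \emph{deformation} of $X$ over the germ $(B,0)$ is a smooth proper family over a neighborhood of $0$, with fiber $X$. We allow this neighborhood to shrink. By properness, deformations and the objects on them are determined by their germs along $X$.

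Such germs can be constructed locally on $X$. For morphisms and bundles, this is the usual shrinking argument along a compact set. For spaces, cover $X$ by the interiors of finitely many affinoid domains $U_\alpha$ near which the given local deformations are trivial. An affinoid domain is a finite union of rational domains, and these are unchanged by small perturbations of their defining functions. So, for a small affinoid neighborhood $B'$ of $0$, the transition maps are automorphisms of $(U_\alpha\cap U_\beta)\times B'$ satisfying the cocycle condition. Gluing gives a compact space over $B'$ whose relative boundary is closed and misses $X$. It is smooth and proper over a smaller neighborhood of $0$.

\subsection{The equivalence over an analytic germ}

Let $\mcX$ be a deformation of $X$ with a convergent local system $\mcE$. Suppose that $f$ and $f'$ are two local isomorphisms from another deformation to $\mcX$, both restricting to the identity on $X$. Then $(f,f')$ maps the central fiber into the diagonal, so $\varepsilon$ gives an isomorphism $f'^*\mcE\isom f^*\mcE$ of local systems near that fiber. These isomorphisms are transitive. Consequently, local pull-backs glue, and convergent local systems on any two deformations of $X$ are canonically equivalent.

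Transporting to $X\times B$ defines the monodromy functor
\[
\mu^{\mr{an}}:\Def^{\mr{conv}}_{(X,\mcS)}(B,0)\to\Def^{\mr{conv}}_{\mcE_0}(B,0).
\]
Here $\mcS=(\mcE_0,s_0)$ is a convergent structure on $X$, the source consists of deformations of $X$ with a convergent structure extending $\mcS$, and the target consists of convergent local systems on $X\times B/B$ extending $\mcE_0$. For Artinian $B$ this is the functor of Theorem \ref{Tmain}, because $(f,f')$ then factors through $\mcX\times_{\mcX^{(M)}}\mcX$ for large $M$.

\begin{thm}\label{Tan}
The functor $\mu^{\mr{an}}$ is an equivalence of groupoids.
\end{thm}

\begin{proof}
Fix $\mcE$ in the target, and write $\mcE_\mcX$ for its transport to a deformation $\mcX$. The fiber of $\mu^{\mr{an}}$ over $\mcE$ consists of the pairs $(\mcX,s)$, where $s$ is a section of $\mcE_\mcX(P)$ extending $s_0$. Indeed, \'etaleness of $\Delta_s$ is automatic near $X$ by the Jacobian criterion. Since germs glue, it suffices to show that such pairs exist locally on $X$ and are locally unique up to unique isomorphism.

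Local existence holds because $\mcE(P)$ is smooth. Given two pairs, we may identify their underlying deformations locally, and write them as $(\mc U,s')$ and $(\mc U,s)$. An arrow from the first to the second is a $B$-morphism $f:\mc U\to\mc U$, equal to the identity on the central fiber, such that
\[
\Delta_s(x,f(x))=s'(x).
\]
Any such $f$ is an isomorphism of germs. Now $\Delta_s$ is a morphism over $\mc U$ with respect to the first projection. So giving $f$ is the same as lifting $s'$ through the \'etale morphism $\Delta_s$ in a way that extends the diagonal of the central fiber. By $(*)$, there is exactly one such germ.
\end{proof}

\section{A divergent structure on a projective surface}\label{Sdiv}

This section proves Theorem \ref{TD}, (ii). We construct an $F$-divided line bundle whose members approach Raynaud's theta divisor (cf.~\cite{Ray}) very closely without ever lying on it. The parameter is chosen by a Baire argument, as in classical small divisor problems. We then combine this with the stratified bundles attached to Schottky groups by D. Gieseker (cf.~\cite{Gie}).

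Let $p=3$. Let $\mcO_k$ be the valuation ring of $k$, and let $\mb F\subseteq\mcO_k$ be the algebraic closure of $\mb F_3$. Fix $\varpi\in k$ with $0<|\varpi|<1$.

\subsection{A family of curves of genus $2$}

Let $\mc D$ be the smooth projective curve over $\mb F_3[\![t]\!]$ given by
\[
y^2=(x^3+tx^2-x+1)(x^2-1).
\]
Let $D$ be its fiber at $t=0$, and let $J$ be the Jacobian of $D$.

\begin{lemma}\label{Lsimple}
The Abelian surface $J$ is ordinary and absolutely simple.
\end{lemma}

\begin{proof}
The points of $D$ over $\mb F_3$ lie above $x=\pm1,\infty$, so there are $3$ of them. Over $\mb F_9=\mb F_3(i)$ there are, in addition, two points above each of $x=0$ and $x=\pm1\pm i$, and none above $x=\pm i$. This gives $13$ points. So the characteristic polynomial of Frobenius is
\[
T^4-T^3+2T^2-3T+9.
\]
Its middle coefficient is prime to $3$, so $J$ is ordinary. It is irreducible, since a root $\lambda$ is non-real and $\lambda+3/\lambda=(1\pm\sqrt{17})/2$. By \cite[Theorem 6]{HZ}, a simple ordinary Abelian surface over $\mb F_r$ with polynomial $T^4+aT^3+bT^2+raT+r^2$ is absolutely simple unless $a^2\in\{0,\ r+b,\ 2b,\ 3b-3r\}$. Here $a^2=1$, and that set is $\{0,5,4,-3\}$.
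\end{proof}

Over $\mb F$, the formal group $\widehat J$ is isomorphic to $\widehat{\mb G}_m^2$, and the Verschiebung acts on it by an element of $\mr{GL}_2(\mb Z_3)$. Choose $m\ge1$ such that the $m$-th power $u$ of this element satisfies $u\equiv1\pmod 3$. Then $u^\beta$ is defined for $\beta\in\mb Z_3$ and depends continuously on $\beta$.

Put $Q:=3^m$ and write $(-)^{[n]}$ for the twist $(-)^{(mn)}$. Thus $\mc D^{[n]}$ is obtained from $\mc D$ by substituting $t^{Q^n}$ for $t$. We write $\sF$ for the $m$-th relative Frobenius morphisms and $\sV=\sF^*$ for the induced maps on Jacobians. On $J$, the map $\sV$ is an \'etale endomorphism.

Let $a$ be the $2$-torsion section $[(1,0)-(-1,0)]$ of the Jacobian of $\mc D$, and likewise for its twists. We have $\sV(a)=a$. For $M$ near the point $(t=0,\,a)$ of the Jacobian of $\mc D^{[1]}$, both $M$ and $\sF^*M$ are nontrivial. Hence
\[
\sF^*:H^1(\mc D^{[1]},M)\to H^1(\mc D,\sF^*M)
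\]
is a map of line bundles near that point, compatible with base-change. After choosing bases, it is a function $\theta(t,M)$. We need two of its properties.
\begin{itemize}
\item[(a)] \emph{The series $\theta(t,a)$ vanishes at $t=0$ to a finite order $e\ge1$.} Indeed, the double cover defined by $a$ is obtained by adjoining $\sqrt{x^2-1}$. So $H^1(\mc D,a)$ is identified, compatibly with Frobenius, with $H^1(\mcO)$ of the elliptic curve $y^2=x^3+tx^2-x+1$. The Hasse invariant of this curve is $t$.
\item[(b)] \emph{The function $\theta(0,-)$ is not identically zero on $J$.} Indeed, $\sF_*\mcO_D/\mcO_D$ has no cohomology because $D$ is ordinary. The same then holds after tensoring with a general $M\in J$.
\end{itemize}
Let $\Theta\subseteq J_{\mb F}$ be the closure of the zero locus of $\theta(0,-)$. It is a curve through $a$.

\subsection{Small divisors}

\begin{lemma}\label{LLiou}
There are points $L_n\in J(\mcO_k)$ for $n\ge0$, all reducing to $a$, such that $\sV(L_{n+1})=L_n$ and $\theta(0,L_n)\ne0$ for every $n$, and
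\[
\liminf_{n\to\infty}|\theta(0,L_n)|^{1/Q^n}=0.
\]
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $\Theta$ through $a$. Parametrize a branch of $Z$ at $a$ and substitute $\varpi$ for the parameter. This gives a point $a+z$, with $z\in\widehat J(\mcO_k)$, that lies over the generic point of $Z$. The function
\[
h:\mb Z_3\to k,\qquad h(\beta):=\theta(0,a+u^\beta z)
\]
is continuous, and $h(0)=0$.

We claim that its zero set has empty interior. Otherwise $\sV^j(Z)\subseteq\Theta$ for infinitely many positive integers $j$. Then some component $Z'$ of $\Theta$ satisfies $\sV^r(Z')=Z'$ with $r>0$. By Lemma \ref{Lsimple}, the normalization of $Z'$ has genus at least $2$. The self-map induced by the \'etale map $\sV^r$ is separable, so it is an automorphism of finite order. Thus $\sV^{r'}-1$ kills $Z'$ for some $r'>0$. Since $J$ is absolutely simple, $\sV^{r'}=1$. This is impossible because $\deg\sV>1$, and the claim follows.

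For each $n$, the set of $\alpha\in\mb Z_3$ with $h(\alpha-n)\ne0$ is therefore open and dense. For each $j\ge1$, the set of $\alpha$ such that $|h(\alpha-n)|<j^{-Q^n}$ for some $n\ge j$ is open. It is dense, since it contains all integers $\ge j$. By Baire's theorem, some $\alpha$ belongs to all these sets. Put $L_n:=a+u^{\alpha-n}z$.
\end{proof}

We extend $L_n$ to an $\mcO_k[\![t]\!]$-point $\mcL_n$ of the Jacobian of $\mc D^{[n]}$ as follows. Modulo $t^{Q^j}$, the family $\mc D^{[j]}$ is constant. So we may set
\begin{equation}\label{Ln}
\mcL_n:=(\sF^{j-n})^*L_j\pmod{t^{Q^j}}\qquad(j\ge n).
\end{equation}
These formulas are compatible as $j$ varies, and $\sV(\mcL_{n+1})=\mcL_n$. The map
\begin{equation}\label{thetan}
\sF^*:H^1(\mc D^{[n+1]},\mcL_{n+1})\to H^1(\mc D^{[n]},\mcL_n)
\end{equation}
between free modules of rank $1$ is multiplication by $\theta_n:=\theta(t^{Q^n},\mcL_{n+1})\in\mcO_k[\![t]\!]$.

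\begin{lemma}\label{Lzero}
No $\theta_n$ vanishes at $t=0$, but every neighborhood of $0$ contains a zero of some $\theta_n$.
\end{lemma}

\begin{proof}
We have $\theta_n(0)=\theta(0,L_{n+1})\ne0$. By \eqref{Ln}, reducing coefficients modulo the maximal ideal of $\mcO_k$ turns $\mcL_{n+1}$ into the section $a$. By (a), the first unit coefficient of $\theta_n$ therefore occurs in degree $eQ^n$. The Newton polygon gives a zero of absolute value at most $|\theta_n(0)|^{1/(eQ^n)}$. Now apply Lemma \ref{LLiou}.
\end{proof}

At $t=0$, the maps \eqref{thetan} are bijective over $k$. Choose isomorphisms $\sF^*L_{n+1}\cong L_n$ and nonzero classes $\xi_n\in H^1(D_k,L_n)$ with $\sF^*\xi_{n+1}=\xi_n$. They define an $F$-divided vector bundle $\mcV=(\mcV_n)_n$ on $D_k$, with
\[
0\to L_n\to\mcV_n\to\mcO\to0.
\]
Formula \eqref{Ln}, applied to $\mcV_j$, defines an $F$-divided bundle $\widehat\mcV$ on the formal family $\mc D$ over $k[\![t]\!]$. Its member $\widehat\mcV_n$ is an extension of $\mcO$ by $\mcL_n$.

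\subsection{Construction of the surface}

Let $B$ be the disc with coordinate ring $A=k\langle t/c\rangle$, where $0<|c|<1$. We first cover $\mc D$ by a family of curves with a convergent projective structure.

After a change of coordinates over $\mb F[\![t]\!]$, write $\mc D$ as $y^2=\prod_{i=1}^6(x-b_i)$, with the $b_i\in\mb F[\![t]\!]$ distinct modulo $t$. Let $f:\mc C\to\mc D_A$ be the double cover obtained by adjoining a square root of $\prod_i(x-b_i-\varpi)$. The twelve branch sections are disjoint over $A$. Hence $\mc C$ is smooth, $f$ is ramified, and $\mc C$ is an \'etale double cover of the curve
\[
\mc H:\quad w^2=\prod_{i=1}^6(x-b_i)(x-b_i-\varpi).
\]
This last equation defines a stable curve over $\mb F[\![t,\varpi]\!]$ that is smooth away from $\varpi=0$. Its closed fiber consists of two projective lines meeting in six points.

Mumford's uniformization theorem applies to stable curves over complete normal noetherian local domains with smooth generic fiber and split totally degenerate closed fiber (cf.~\cite[\S\,4]{Mum}). It presents the analytic family $\mc H/B$ as the quotient of an open subspace of $\mb P^1\times B$ by a Schottky group in $\PGL_2(A)$. So $\mc H/B$, and hence $\mc C/B$, has an atlas of \'etale charts to $\mb P^1$ whose transition functions are locally constant with values in $\PGL_2(A)$. This atlas defines an $F^\infty$-$(\PGL_2,\mb P^1)$-structure on $\mc C/B$.

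Let $C$ be the central fiber of $\mc C$. The same cocycle, restricted to the induced covering of $C$, defines an $F$-divided $\PGL_2$-bundle $\mcG'$ on $C\times B/B$. Modulo each power of $t$, it is the monodromy of the structure on $\mc C$.

Let $\pi:X=\mb P(f^*\mcV_0)\to C$ be the bundle of lines in $f^*\mcV_0$. Example \ref{Eruled} gives an $F^\infty$-$(\PGL_2^{\times2},\mb P^1\times\mb P^1)$-structure $\mcS$ on $X$. Its monodromy has the analytic deformation
\[
\mcG_B:=\pi^*\bigl(\mcG'\times\mb P(f^*\mcV)\bigr)
\]
on $X\times B/B$, whose second factor is constant in $t$. Example \ref{Eruled} also gives a structure $\widehat\mcS$ on the formal family $\widehat X:=\mb P(f^*\widehat\mcV_0)$. Modulo a given power of $t$, the morphisms $f$ and $\pi$ and the bundle $\widehat\mcV$ are constant at all high levels. So the monodromy of $\widehat\mcS$ is the completion of $\mcG_B$. By Theorem \ref{Tmain}, $(\widehat X,\widehat\mcS)$ is the unique formal deformation with this monodromy.

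\subsection{Proof of divergence}

\begin{thm}\label{Tdiv}
The formal deformation $(\widehat X,\widehat\mcS)$ is not the completion of an $F^\infty$-structure on a smooth proper analytic family over any neighborhood of $0\in B$.
\end{thm}

\begin{proof}
Suppose that it is, and shrink $B$ so that the family $\mcX$ is defined over $B$. We will shrink $B$ only twice more, independently of the level.

The two factors of $\mb P^1\times\mb P^1$ decompose $\mcT_{\mcX/B}$ into two line bundles. Their restrictions to $X$ are isomorphic to $\pi^*\mcT_C$ and $\mcT_{X/C}$, so a suitable combination of them is ample on $X$. Ampleness on fibers is an open condition in proper analytic families and gives local projective embeddings (cf.~\cite[\S\,3.2]{Con}). After shrinking $B$, we may thus assume that $\mcX$ is projective. By GAGA, we regard $\mcX$ and its structure as algebraic over $A$.

\emph{Step 1: a section converges.} The line subbundle $f^*\mcL_0\subseteq f^*\widehat\mcV_0$ defines a formal morphism $\sigma$ from $\mc C$ to $\mcX$. On the central fiber, $\sigma^*\mcT_X$ is an extension of $f^*L_0^{-1}$ by $\mcT_C$. The degree $0$ bundle $f^*L_0$ is nontrivial, since $L_0$ is nontrivial and $f$ is a ramified double cover. Hence $H^0(C,\sigma^*\mcT_X)=0$. So the scheme $\mr{Hom}_A(\mc C,\mcX)$ is unramified over $A$ at this point. It has a formal section, so it is \'etale there. By $(*)$, after shrinking $B$, the morphism $\sigma$ is defined over $A$.

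\emph{Step 2: the extensions converge on a common disc.} The second factor of the structure on $\mcX$ provides an $F$-divided $\mb P^1$-bundle and a section of its member of level $0$. Pull these back by $\sigma$. We get $\mb P^1$-bundles $\mc Q_n$ on $\mc C^{[n]}$, isomorphisms $\sF^*\mc Q_{n+1}\cong\mc Q_n$, and a section $s$ of $\mc Q_0$. Their completions are the bundles $\mb P(f^*\widehat\mcV_n)$ and the section given by $f^*\mcL_0$.

Formally, $s$ descends to every level. So its two pull-backs to $\mc C\times_{\mc C^{[n]}}\mc C$ agree modulo all powers of $t$. By Krull's intersection theorem and properness, the ideal of their equalizer is a torsion $A$-module. This scheme is flat over $A$, so the ideal vanishes. By faithfully flat descent, $s$ comes from a section of $\mc Q_n$ for every $n$.

A $\mb P^1$-bundle with a section is the same as an extension of $\mcO$ by a line bundle. We thus obtain Frobenius-compatible extensions
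\[
0\to\mc M_n\to\mc W_n\to\mcO\to0\qquad\text{on }\mc C^{[n]},
\]
all defined over $A$, whose completions are the extensions $f^*\widehat\mcV_n$. The relative Picard scheme is separated and $A$ is a principal ideal domain. Hence $\mc M_n\cong f^*\mcL_n$ over $A$.

\emph{Step 3: the contradiction.} Since $p\ne2$, the module $H^1(\mc D_A^{[n]},\mcL_n)\cong A$ is the direct summand of $H^1(\mc C^{[n]},f^*\mcL_n)$ fixed by the covering involution. Let $\eta_n\in A$ be the component of the class of $\mc W_n$ in this summand. Projection to it commutes with $\sF^*$, and an automorphism of $f^*\mcL_n$ is a unit of $A$. Therefore \eqref{thetan} gives
\[
\eta_n\in A^\times\cdot\theta_n\,\eta_{n+1}\qquad(n\ge0).
\]
So $\eta_0$ is divisible in $A$ by every $\theta_n$. By Lemma \ref{Lzero}, it has zeros arbitrarily close to $0$, and hence $\eta_0(0)=0$. But $\eta_0(0)$ is a nonzero multiple of $\xi_0\neq0$. This contradiction proves the theorem.
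\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4}
M. Artin, A. Grothendieck, J.-L. Verdier,
\textit{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 2}.
Lecture Notes in Math. {\bf 270}, Springer (1972).

\bibitem{BG}
N. Bergeron, T. Gelander,
A note on local rigidity.
\textit{Geom. Dedicata} {\bf 107} (2004), pp. 111-131.

\bibitem{Berk}
V. G. Berkovich,
\'Etale cohomology for non-Archimedean analytic spaces.
\textit{Publ. Math. I.H.\'E.S.} {\bf 78} (1993), pp. 5-161.

\bibitem{Bert}
P. Berthelot,
A note on Frobenius divided modules in mixed characteristics.
arXiv:1003.2571.

\bibitem{Con}
B. Conrad,
Relative ampleness in rigid geometry.
\textit{Ann. Inst. Fourier} {\bf 56} (2006), pp. 1049-1126.

\bibitem{dS}
J. P. P. dos Santos,
Fundamental group schemes for stratified sheaves.
\textit{J. Algebra} {\bf 317} (2007), pp. 691-713.

\bibitem{Ehr}
C. Ehresmann,
Sur les espaces localement homog\`enes.
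\textit{Enseign. Math.} {\bf 35} (1936), pp. 317-333.

\bibitem{Gie}
D. Gieseker,
Flat vector bundles and the fundamental group in non-zero characteristics.
\textit{Ann. Scuola Norm. Sup. Pisa} {\bf 2} (1975), pp. 1-31.

\bibitem{Gol}
W. M. Goldman,
Geometric structures on manifolds and varieties of representations.
\textit{Contemp. Math.} {\bf 74} (1988), pp. 169-198.

\bibitem{Hos}
Y. Hoshi,
Frobenius-projective structures on curves in positive characteristic.
\textit{Publ. Res. Inst. Math. Sci.} {\bf 56} (2020), pp. 401-430.

\bibitem{HZ}
E. W. Howe, H. J. Zhu,
On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field.
\textit{J. Number Theory} {\bf 92} (2002), pp. 139-163.

\bibitem{IR}
L. Illusie, M. Raynaud,
Les suites spectrales associ\'ees au complexe de de Rham-Witt.
\textit{Publ. Math. I.H.\'E.S.} {\bf 57} (1983), pp. 73-212.

\bibitem{Kat}
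N. M. Katz,
Serre-Tate local moduli.
\textit{Surfaces alg\'ebriques}, Lecture Notes in Math. {\bf 868}, Springer (1981), pp. 138-202.

\bibitem{Mzk}
S. Mochizuki,
\textit{Foundations of $p$-adic Teichm\"uller theory}.
American Mathematical Society (1999).

\bibitem{Mum}
D. Mumford,
An analytic construction of degenerating curves over complete local rings.
\textit{Compositio Math.} {\bf 24} (1972), pp. 129-174.

\bibitem{Oor}
F. Oort,
Finite group schemes, local moduli for abelian varieties, and lifting problems.
\textit{Compositio Math.} {\bf 23} (1971), pp. 265-296.

\bibitem{Ray}
M. Raynaud,
Sections des fibr\'es vectoriels sur une courbe.
\textit{Bull. Soc. Math. France} {\bf 110} (1982), pp. 103-125.

\bibitem{Ryd}
D. Rydh,
Noetherian approximation of algebraic spaces and stacks.
\textit{J. Algebra} {\bf 422} (2015), pp. 105-147.

\bibitem{Wak1}
Y. Wakabayashi,
Frobenius-Ehresmann structures and Cartan geometries in positive characteristic.
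arXiv:2109.02826.

\bibitem{Wak2}
Y. Wakabayashi,
Arithmetic liftings and $2$d TQFT for dormant opers of higher level.
arXiv:2209.08528.

\bibitem{Wak3}
Y. Wakabayashi,
Projective and affine structures in positive characteristic I: Chern class formulas and characterizations of projective spaces.
arXiv:2011.04846.

\end{thebibliography}

\end{document}
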